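\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=16.0cm,textheight=22.0cm,centering]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ts}{\widetilde\sigma}

\begin{document}
\title[Interior $C^2$ estimates for twisted $k$-Hessian equations]
{Interior $C^{2}$ estimates for twisted $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J60; Secondary 35B45, 35B65, 35H10.}
\keywords{$k$-Hessian equation, augmented Hessian equation, interior Hessian estimate, strict separation, Codazzi equation.}

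\begin{abstract}
In this paper, we show that the failure of interior regularity for the $k$-Hessian equation, $k\geq3$, can be removed by an arbitrarily small lower order term when the dimension is large.
We prove a purely interior Hessian estimate for $\sigma_k(D^2u+\chi(x))=f>0$ under a pointwise algebraic condition on the Codazzi defect $d\chi$.
The estimate depends on the admissible solution only through its supremum norm, and all viscosity solutions are smooth if $f$ is smooth.
The condition is open and scale invariant, and for each $k$ it is satisfied by linear tensors $\chi$ in all sufficiently large dimensions.
For $k=3$ it holds for an explicit linear tensor when $n\geq6$, and for generic $\chi$ when $n>400$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns purely interior estimates for the augmented $k$-Hessian equation
\begin{equation}\label{eq}
\sigma_k(W[u])=f\quad\text{in }\Omega,\qquad W[u]:=D^2u+\chi(x).
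\end{equation}
Here $\Omega\subset\R^n$ is a domain, $3\leq k\leq n-1$, $\chi$ is a smooth field of symmetric matrices, and $\sigma_k(A)$ is the $k$-th elementary symmetric function of the eigenvalues of $A$. As in Caffarelli-Nirenberg-Spruck \cite{CNS}, we call $u\in C^2$ admissible if $W[u]$ takes values in the cone
\[
\Gamma_k:=\{A:\ \sigma_j(A)>0,\ 1\leq j\leq k\}.
\]
A continuous function $u$ is a viscosity solution if every $C^2$ function $\varphi$ touching $u$ from above satisfies $W[\varphi]\in\overline\Gamma_k$ and $\sigma_k(W[\varphi])\geq f$ at the contact point, and every admissible $\varphi$ touching $u$ from below satisfies $\sigma_k(W[\varphi])\leq f$ there.

For $\sigma_2(D^2u)=1$, the interior Hessian estimate is due to Heinz \cite{Heinz} for $n=2$, Warren-Yuan \cite{WY} for $n=3$, Shankar-Yuan \cite{SY} for $n=4$, and Li-Wu \cite{LW} for all $n$. Chen-Zhou-Zhu \cite{CZZ} treated H\"older densities. For $k\geq3$ and $\chi=0$ the estimate is false: Pogorelov \cite{Pog} and Urbas \cite{U90} found solutions with smooth positive density that are no better than $C^{1,1-2/k}$. Interior regularity for $k\geq3$ has therefore been proved under additional hypotheses on the solution. Chou-Wang \cite{CW} assumed that a comparison function exists, and Urbas \cite{U00} assumed H\"older or Sobolev bounds. Lyu \cite{Lyu} recently obtained the $W^{2,p}$ and Schauder theory under the sharp assumptions $u\in W^{2,k(k-1)/2}$ or $u\in C^{1,\beta}$ with $\beta>1-2/k$. Jin-Liu-Zhang \cite{JLZ} characterized regularity by the decay of radial averages. For augmented equations under Sobolev assumptions, see Duncan \cite{Dun}.

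A lower order term is known to restore the estimate if it depends on $\nabla u$ and satisfies the strict condition of Ma-Trudinger-Wang \cite{MTW}; see Guan-Wang \cite{GW} and Jiang-Trudinger \cite{JT}. A tensor $\chi(x)$ never satisfies that condition, and it contributes only bounded errors to the usual maximum principle computation. We show that it can nevertheless rule out all singularities. The relevant quantity is the Codazzi defect
\[
Z=d\chi,\qquad Z_{abc}:=\partial_a\chi_{bc}-\partial_b\chi_{ac},
\]
which vanishes identically exactly when $\chi$ is locally a Hessian. Let $|Z|$ be its Euclidean norm and put $(\tr Z)_a:=\sum_bZ_{abb}$. Let $\|Z\|_{\op}$ be the largest Euclidean norm of the contraction of $Z$ with a unit vector in one of its three indices.

\begin{theorem}\label{thm1}
For each $k\geq3$ there is $\varepsilon_k>0$, independent of $n$, with the following property. Suppose that
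\begin{equation}\label{rank}
\|d\chi\|_{\op}+|\tr d\chi|<\varepsilon_k|d\chi|\quad\text{in }\Omega.
\end{equation}
Let $u\in C^4(\Omega)$ be an admissible solution of \eqref{eq} with $f\geq f_0>0$. Then, for any concentric balls $B_r\Subset B_R\Subset\Omega$,
\begin{equation}\label{est}
\|D^2u\|_{L^\infty(B_r)}\leq C,
\end{equation}
where $C$ depends only on $n,k,\chi,f_0$, the two balls, $\|f\|_{C^2(B_R)}$ and $\|u\|_{L^\infty(B_R)}$.
\end{theorem}

Condition \eqref{rank} says that $d\chi$ is spread over many directions. It does not restrict the size of $\chi$. For example, if $3r\leq n$ and
\[
\chi=\varepsilon\sum_{\alpha=1}^{r}x_{3\alpha}\big(e_{3\alpha-2}\otimes e_{3\alpha-1}+e_{3\alpha-1}\otimes e_{3\alpha-2}\big),
\]
then $\tr d\chi=0$, $\|d\chi\|_{\op}=\sqrt2|\varepsilon|$ and $|d\chi|=2\sqrt r|\varepsilon|$. For $r\geq r(k)$, the estimate \eqref{est} thus holds for every $\varepsilon\neq0$ and fails for $\varepsilon=0$.

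For $k=3$ we can reach dimension six, and in large dimensions the estimate is generic.

\begin{theorem}\label{thm2}
Let $k=3$. The conclusion of Theorem \ref{thm1} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $n\geq6$ and $\chi=\varepsilon\operatorname{diag}(0,x_1,0,x_3,0,x_5,0,\dots,0)$ with $\varepsilon\neq0$.
\item[(ii)] $n>400$ and $\chi=\chi_0+\chi_1$, where $\chi_0$ is any smooth tensor and $\chi_1$ is any linear tensor outside a null set depending on $\chi_0$.
\end{enumerate}
If $n>400$ and $\Omega$ is a ball, it holds for all $\chi$ in an open dense subset of $C^\infty(\overline\Omega)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\chi$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}, and let $0<f\in C^{1,1}_{\mathrm{loc}}(\Omega)$. Then every viscosity solution of \eqref{eq} belongs to $C^{3,\alpha}_{\mathrm{loc}}(\Omega)$ for all $0<\alpha<1$. It is smooth if $f$ is smooth.
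\end{corollary}

We follow Lyu \cite{Lyu} in reducing regularity to strict separation from a comparison solution. Separation is then derived from the operator, with no regularity hypothesis on $u$. If it fails, then suitable averages of $W$ almost vanish in the $n-k+1$ or more directions in which the linearized operator is elliptic. This is incompatible with $dW=d\chi$. The mechanism resembles H\"ormander's bracket condition \cite{Hor}. Since solutions are a priori only Lipschitz, the argument is borderline. We average over $N$ scales to gain a factor $o(1/N)$, and we construct a test function with energy $O(N)$. A similar logarithmic threshold occurs in Morimoto's criterion for linear hypoellipticity \cite{Mor}.

The constant in \eqref{est} comes from compactness and is not explicit. We do not treat the rough densities of \cite{Lyu}, and we do not know whether the estimate is generic for $k\geq4$.

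Section 2 contains the algebraic inequalities and the maximum principle estimates. Section 3 defines twisted tensors and checks that the tensors above are twisted. Section 4 proves strict separation, and Section 5 deduces the theorems and the corollary.

\section{Gradient and weighted Hessian estimates}

Put $G:=\sigma_k^{1/k}$, $p:=n-k+1$ and $A:B:=\tr(AB)$. We use the following standard facts (see \cite{CNS,Gar,Wang}). The cone $\Gamma_j$ is convex, and $\sigma_j^{1/j}$ and $\sigma_j/\sigma_{j-1}$ are concave and increasing on it. The polarization $\ts_j$ of $\sigma_j$ is positive on $\Gamma_j\times\dots\times\Gamma_j$. Restriction to a hyperplane maps $\Gamma_j$ into $\Gamma_{j-1}$. For a $d\times d$ matrix $A\in\Gamma_j$, the roots of $s\mapsto\sigma_j(A-sI)$ are positive, and $A-sI\in\Gamma_j$ below the smallest root. Summing their reciprocals shows that
\begin{equation}\label{root}
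\text{every root is at least }\ \frac{\sigma_j(A)}{(d-j+1)\sigma_{j-1}(A)}.
\end{equation}
By Guan \cite[Theorem 1.1]{Guan}, the Dirichlet problem for $G(W[v])=\psi$ with smooth data and $\psi>0$ has an admissible solution, smooth up to the boundary, whenever it has an admissible subsolution with the same boundary values. On a ball such a subsolution always exists.

\subsection{The dual cone}

Let $\mathcal K$ be the set of symmetric $F$ with $\tr F=1$ and $F:A\geq0$ for all $A\in\Gamma_k$. Its elements are positive semidefinite. It contains $P/p$ for each orthogonal projection $P$ of rank $p$, and it contains
\[
F(W):=\frac{D\sigma_k(W)}{p\,\sigma_{k-1}(W)},\qquad W\in\Gamma_k .
\]
For a vector or matrix $X$ put $|X|_F:=|F^{1/2}X|$. Let $\kappa^2$ be the least eigenvalue of $F$, with $\kappa\geq0$. For an admissible $v$ we write $W=W[v]$, $F=F(W)$ and $L:=F:D^2$. Eigenvalues are in decreasing order, and $\lambda|i$ denotes $\lambda$ with its $i$-th entry deleted. For $i\geq k$ the last inequality of the next lemma is due to Lin-Trudinger \cite{LT}.

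\begin{lemma}\label{eig}
Let $\lambda\in\Gamma_k$ and $m_i:=\max\{\lambda_i,\lambda_k\}$. Then $|\lambda_i|\leq Cm_i$,
\[
\lambda_1\cdots\lambda_j\leq\sigma_j\leq C\lambda_1\cdots\lambda_j\quad(j<k),\qquad
\sigma_{k-1}(\lambda|i)\geq c\,\sigma_{k-1}\lambda_k^2/m_i^2 ,
\]
where $c,C>0$ depend only on $n,k$.
\end{lemma}
\begin{proof}
Repeated restriction gives $\lambda_k+\dots+\lambda_n>0$, which implies the upper bounds. The lower bound for $\sigma_j$ follows by iterating $\sigma_j\geq\lambda_1\sigma_{j-1}(\lambda|1)$.

Since $\sigma_{k-1}(\lambda|i)$ increases with $i$, it remains to treat $i\leq k$. Put $y=\lambda|i$ and $q=(\sigma_{k-1}/\sigma_{k-2})(y)$. Then $\sigma_{k-1}(y)/\sigma_{k-1}(\lambda)=q/(q+\lambda_i)$, so we need $q\geq c\lambda_k^2/\lambda_i$. Fix $\gamma>0$ such that $(1,\dots,1,-\gamma,\dots,-\gamma)\in\R^{n-1}$, with $k-1$ ones, lies in $\Gamma_{k-1}$. If $\lambda_n\geq-\gamma\lambda_k$, monotonicity gives $q\geq c\lambda_k$. Otherwise we use that, by concavity and homogeneity, the derivative of $q$ in the smallest entry $\lambda_n$ is at least $c$. Since $\lambda_i\sigma_{k-1}(y)+\sigma_k(y)>0$,
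\[
c\lambda_k^2\leq\sum_ly_l^2\,\partial_lq=(k-1)q^2-k\frac{\sigma_k(y)}{\sigma_{k-2}(y)}\leq(k-1)q^2+k\lambda_iq .\qedhere
\]
\end{proof}

For $A\in\Gamma_k$ and a unit vector $e$, set
\[
\mu(A):=\max\{0,-\lambda_n(A)\},\qquad a(A,e):=Ae\cdot e+2\mu(A)\geq\mu(A).
\]
For $A\geq0$ the next lemma is the Cauchy-Schwarz inequality. It survives on $\Gamma_k$ when $F$ has an approximate null vector that is not orthogonal to $e$.

\begin{lemma}\label{CS}
Let $A\in\Gamma_k$ and $F\in\mathcal K$, and let $e,\nu$ be unit vectors with $e\cdot\nu\geq1/(4n)$. Then, with $C=C(n,k)$,
\begin{align}
\mu(A)+|Ae|_F&\leq C\sqrt{a(A,e)\,F:A}+C|\nu|_F\tr A,\label{cs1}\\
\mu(A)+|A|_F&\leq C\sqrt{\tr A\;F:A}+C\kappa\tr A.\label{cs2}
\end{align}
\end{lemma}
\begin{proof}
Write $\mu=\mu(A)$ and $a=a(A,e)$. We may assume $\mu>0$. We first prove, for every unit $e$, that
\begin{equation}\label{cs3}
|Ae|_F^2\leq C(a\,F:A+\mu^2).
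\end{equation}
We claim that for large $C_1$,
\[
A_s:=A(I+sA)^{-1}+C_1\mu^2sI\in\Gamma_k\qquad\text{for }0\leq s\leq(2C_1\mu)^{-1}.
\]
Otherwise let $y$ be the eigenvalues at the first exit time. Then $\sigma_k(y)=0$ and $-2\mu\leq y_n\leq-\mu/2$, so $0<y_k\leq C\mu$. By Lemma \ref{eig}, $\sigma_{k-1}(y)>0$ and
\[
\sum_i\sigma_{k-1}(y|i)y_i^2=-(k+1)\sigma_{k+1}(y)\leq C\mu^2\sigma_{k-1}(y).
\]
Hence
\[
\frac{d}{ds}\sigma_k(A_s)=\sum_i\sigma_{k-1}(y|i)\big(C_1\mu^2-(y_i-C_1\mu^2s)^2\big)\geq(pC_1-C)\mu^2\sigma_{k-1}(y)>0,
\]
which is impossible at a first exit time. The claim gives $F:A^2(s^{-1}I+A)^{-1}\leq F:A+C_1\mu^2s$. By the Cauchy-Schwarz inequality,
\[
Ae\otimes Ae\leq(s^{-1}+Ae\cdot e)\,A^2(s^{-1}I+A)^{-1}.
\]
Taking $s^{-1}=2C_1a$ proves \eqref{cs3}.

Next we bound $\mu$. Let $A'$ be the restriction of $A$ to $\nu^\perp$. In an eigenbasis of $A$ we have $\sigma_j(A')=\sum_i\nu_i^2\sigma_j(\lambda|i)$, and Lemma \ref{eig} gives $\sigma_{k-2}(\lambda|i)\leq C\sigma_{k-1}(A)/m_i$. The same lemma and the Cauchy-Schwarz inequality yield
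\[
\frac{\sigma_{k-1}(A')}{\sigma_{k-2}(A')}
\geq c\lambda_k^2\frac{\sum\nu_i^2m_i^{-2}}{\sum\nu_i^2m_i^{-1}}
\geq c\lambda_k^2\sum\nu_i^2m_i^{-1}
\geq\frac{c\lambda_k^2(e\cdot\nu)^2}{e\cdot\operatorname{diag}(m_i)e}
\geq\frac{c\lambda_k^2}{a+\lambda_k}.
\]
Put $r=c_1\lambda_k^2/(a+\lambda_k)\leq\lambda_k$ with $c_1$ small. By \eqref{root}, $A'-rI\in\Gamma_{k-1}$ and
\[
\sigma_{k-1}(A'-rI)\geq2^{1-k}\sigma_{k-1}(A')\geq c\,\sigma_{k-1}(A)\lambda_k^2/\lambda_1^2 .
\]
Also $\sigma_k(A-rI)\geq-Cr\sigma_{k-1}(A)$. The matrix $A-rI+t\nu\otimes\nu$ lies in $\Gamma_k$ for large $t$, and its $\sigma_k$ equals $\sigma_k(A-rI)+t\sigma_{k-1}(A'-rI)$. It therefore stays in $\Gamma_k$ down to $t=Cr\lambda_1^2/\lambda_k^2$. Pairing with $F$ gives
\[
F:A\geq r\big(1-C|\nu|_F^2\lambda_1^2/\lambda_k^2\big).
\]
Thus either $\mu\leq C\lambda_k\leq C|\nu|_F\tr A$, or $F:A\geq r/2\geq c\mu^2/a$. With \eqref{cs3} this proves \eqref{cs1}. For \eqref{cs2}, bound $\mu$ by taking $e=\nu$ to be a lowest eigenvector of $F$, and sum \eqref{cs3} over an orthonormal basis.
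\end{proof}

\subsection{A directional gradient estimate}

Fix a radial nonincreasing mollifier $\rho$ that is supported in $\overline B_1$, positive in $B_1$ and constant on $B_{1/2}$. Put $\rho_t=t^{-n}\rho(\cdot/t)$. As for every nonnegative test function, $|\nabla\rho|^2\leq C\rho$. Part (i) below is the gradient estimate of Trudinger \cite{Tru} and Chou-Wang \cite{CW}. Part (ii) refines their argument.

\begin{lemma}\label{grad}
Let $v\in C^3(\overline B_2)$ be admissible, with $G(W)=\psi$ and $\|\chi\|_{C^1}+\|\nabla\psi\|_{L^\infty}\leq K$.
\begin{enumerate}
\item[(i)] $|\nabla v(0)|\leq C(n,k)(\operatorname{osc}v+K)$.
\item[(ii)] If also $|\nabla v|\leq K$, then for each $\gamma>0$ there is $r=r(n,k,K,\gamma)\in(0,1)$ such that $v_e(0)\leq\sup_{B_1}(v*\rho_r)_e+2\gamma$ for every unit vector $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi=0$ in (i) and $\varphi=v*\rho_r$ in (ii). Subtract a linear function from $v$ and $\varphi$ so that $\sup_{B_1}\varphi_e=0$. Let $z=v-\varphi+\mathrm{const}$ take values in $[0,m]$ on $B_1$. For $\Lambda\geq1$ put
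\[
\Phi=\gamma\exp\big(\Lambda(z/m-1)\big),\qquad\beta=\Lambda\Phi/m,\qquad\zeta=1-|x|^2 .
\]
The parameters will be chosen so that $\beta\geq C_0(1+K/\gamma)$ with $C_0(n,k)$ large.

Suppose that $v_e(0)>2\gamma$. Then $\zeta v_e+\Phi$ has an interior maximum in $B_1$, at which
\[
\zeta v_e>\gamma,\qquad\zeta\nabla v_e=-v_e\nabla\zeta-\beta\nabla z .
\]
Since $z_e\geq v_e$, we get $\zeta We\cdot e\leq-\beta v_e/2$. On the negative eigenspaces of $W$ we have $F\geq1/n$, so $\zeta|We|_F\geq c\beta v_e$. The first derivative condition now shows that $Y:=|\nabla z|_F$ satisfies $Y\geq cv_e\geq c\gamma/\zeta$ and $|\nabla v_e|_F\leq C\beta Y^2/\gamma$. Moreover $|Lv_e|\leq CK$ and $Lz\geq-K-|D^2\varphi|$. Dividing
\[
0\geq\zeta Lv_e+2F\nabla\zeta\cdot\nabla v_e-2v_e+\beta Lz+\beta\Lambda Y^2/m
\]
by $\beta Y^2$, we obtain
\[
\Lambda/m\leq C\gamma^{-2}(K+\|D^2\varphi\|_{L^\infty(B_1)})+C/\gamma .
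\]
In (i) this is false for $m=\operatorname{osc}v+K$, $\Lambda=1$ and $\gamma=C_1m$ with $C_1$ large. In (ii) take $m=2Kr$ and use $|D^2\varphi|\leq CK/r$. The inequality is then false for a large $\Lambda$ independent of $r$, and a small $r$ gives the required lower bound on $\beta$.
\end{proof}

Suppose that functions $v_j$ satisfy the bounds in (ii) on an open set, with a common $K$, and converge locally uniformly to $v_\infty$. Applying (ii) on small balls after rescaling gives
\begin{equation}\label{dg}
\limsup_j\partial_ev_j(y_j)\leq b\quad\text{if }y_j\to y\text{ and }\partial_ev_\infty\leq b\text{ a.e.\ near }y .
\end{equation}

\subsection{The weighted estimate}

The next lemma is the Pogorelov estimate of Chou-Wang \cite{CW}. We include the proof with $\chi$, splitting the indices as in Urbas \cite{U02}.

\begin{lemma}\label{pog}
Let $u\in C^4(\overline B)$ and $w\in C^2(\overline B)$ be admissible on a ball $B$, with $G(W[u])=\psi$ and $w<u$ on $\partial B$. Then $(w-u)_+^\beta|D^2u|\leq C$, where $\beta$ and $C$ depend only on $n,k,\chi,w$, $\|u\|_{C^1}$ and $\|\psi\|_{C^2}$.
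\end{lemma}
\begin{proof}
Put $z=w-u$ and $\theta=(4+4\sup|\nabla u|^2)^{-1}$. Maximize $\log\lambda_1(W)+\beta\log z+\theta|\nabla u|^2/2$ over $\{z>0\}$. At the maximum we may assume that $W$ is diagonal and $\lambda_1=W_{11}$ is large. Set $G_i=G^{ii}$, $\mathcal G=\sum G_i$, $E=\sum_{i,j}G_iu_{ij}^2$, and
\[
a_i=W_{11,i}/\lambda_1,\qquad b_i=z_i/z,\qquad c_i=\theta\textstyle\sum_ju_ju_{ij}.
\]
Then $a_i+\beta b_i+c_i=0$ and $2\sum G_ic_i^2\leq\theta E/2$. The Newton-Maclaurin inequality gives $\mathcal G\geq c\lambda_1^{1/(k-1)}$. Since $W[w]-2\delta I\in\Gamma_k$ for some $\delta>0$, we get $\sum G_iz_{ii}\geq2\delta\mathcal G-\psi\geq\delta\mathcal G$.

Let $J=\{i:G_i>4G_1\}$ if $\lambda_n\geq-\lambda_1/5$, and let $J=\emptyset$ otherwise. In both cases $E\geq c\lambda_1^2\sum_{i\notin J}G_i$. Commuting derivatives of $W$ produces bounded errors. For $i\in J$ we therefore have
\[
\frac2{\lambda_1}\frac{G_i-G_1}{\lambda_1-\lambda_i}W_{1i,1}^2\geq\frac98G_ia_i^2-CG_i .
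\]
Differentiating the equation twice and using concavity, we obtain
\[
0\geq\frac98\sum_{i\in J}G_ia_i^2-\sum_iG_i(a_i^2+\beta b_i^2)+\theta E+(\beta\delta/z-C)\mathcal G .
\]
Fix $\beta\geq16$ so that the last term is nonnegative. For $i\in J$ use $\beta b_i^2\leq(a_i^2+c_i^2)/8$. For $i\notin J$ use $a_i^2+\beta b_i^2\leq2c_i^2+C/z^2$. This gives $\theta E/2\leq Cz^{-2}\sum_{i\notin J}G_i$, and hence $z\lambda_1\leq C$ at the maximum.
\end{proof}

\section{Twisted tensors}

Let $\Lambda^{r,s}=\Lambda^r\R^n\otimes\Lambda^s\R^n$, with the product that takes exterior products in each factor. Symmetric matrices are commuting elements of $\Lambda^{1,1}$, and $\ts_j(A_1,\dots,A_j)$ is $1/j!$ times the trace of $A_1\cdots A_j\in\Lambda^{j,j}$. We thus regard $\ts_j$ as a linear function on $\Lambda^{j,j}$. In this section juxtaposition denotes this product. With $d$ acting on the first factor,
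\[
dW[v]=d\chi=Z\in\Lambda^{2,1}\quad\text{for every }v .
\]

\subsection{Products of admissible matrices}

Put $\|A\|:=|A|+|\tr A|$. For $Q$ in the span of the products of $j$ symmetric matrices, let $\|Q\|$ be the infimum of $\sum\|A_1\|\cdots\|A_j\|$ over all representations $Q=\sum A_1\cdots A_j$. Expanding $\ts_j$ in traces gives $|\ts_j(Q)|\leq\|Q\|$.

\begin{lemma}\label{prod}
If $1\leq j<n$ and $W_1,\dots,W_j\in\Gamma_{j+1}$, then $\|W_1\cdots W_j\|\leq C_j\ts_j(W_1\cdots W_j)$, where $C_j$ depends only on $j$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $j$. We first show by induction that
\begin{equation}\label{quot}
\sigma_j/\sigma_{j-1}\geq c\,(\lambda_j+\dots+\lambda_n)\quad\text{on }\Gamma_{j+1}.
\end{equation}
This is trivial for $j=1$. Let $j\geq2$ and normalize $\sigma_1=1$, so that $|\lambda|\leq1$. The quotient $q=(\sigma_{j-1}/\sigma_{j-2})(\lambda|1)$ is at most $1-\lambda_1$. Hence $\sigma_j/\sigma_{j-1}\geq\lambda_1q/(\lambda_1+q)\geq\lambda_1q$. By induction it remains to treat the case where $\lambda_1$ is below a small constant. For $2\leq l\leq j$, the expansion in traces and the inequality $\sigma_{l+1}>0$ give, respectively,
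\[
\sigma_l\geq1/l!-|\lambda|^2,\qquad
\sigma_l\geq\sum_i\lambda_i^2\sigma_{l-1}(\lambda|i)\geq|\lambda|^2(\sigma_{l-1}-\lambda_1).
\]
For small $\lambda_1$ these bound $\sigma_2,\dots,\sigma_j$ successively from below, which proves \eqref{quot}.

The lemma holds for $j=1$ since $|W|\leq\tr W$ on $\Gamma_2$. For $j\geq2$ put $Q=W_2\cdots W_j$. Write $W_1=X+Y$, where $X=\sum_{i<j}\lambda_ie_i\otimes e_i$ in an eigenbasis. Then $Y\in\Gamma_2$, so $\|Y\|\leq2\tr Y$. By \eqref{root} and \eqref{quot}, $W_1-c\tr Y\,I/(n-j+1)\in\Gamma_j$. Since $j\ts_j(IQ)=(n-j+1)\ts_{j-1}(Q)$, induction gives
\[
\|YQ\|\leq C\tr Y\,\ts_{j-1}(Q)\leq C\ts_j(W_1Q).
\]
The product $(e_i\otimes e_i)Q$ depends only on the restriction of $Q$ to $e_i^\perp$. Induction on these hyperplanes gives
\[
\|XQ\|\leq C\ts_j(XQ)\leq C\ts_j(W_1Q)+C\|YQ\| .\qedhere
\]
\end{proof}

\subsection{The twisting condition}

Using the generalized Kronecker symbol and summing over repeated indices, define
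\[
\ell_j(A_1\cdots A_j):=\frac1{4\,j!}\,\delta^{a\,b\,c'\,r_1\dots r_j}_{a'b'c\;s_1\dots s_j}\,Z_{abc}Z_{a'b'c'}(A_1)_{r_1s_1}\cdots(A_j)_{r_js_j}.
\]
We say that $Z$ is \emph{twisted} if the following conditions hold.
\begin{enumerate}
\item[(T1)] There is $\omega\in\Lambda^{k+1,k}$ with $\langle\omega,ZAW^{k-2}\rangle\geq\ts_{k-1}(AW^{k-2})$ for all $A,W\in\Gamma_k$.
\item[(T2)] Either $k=3$, or there is $c>0$ with $\ell_{k-3}(W^{k-3})\geq c\,\sigma_{k-3}(W)$ for all $W\in\Gamma_k$.
\end{enumerate}
Nonzero multiples of a twisted tensor are twisted. By Lemma \ref{prod}, all tensors near a twisted one are twisted, with a common $\omega$.

\begin{proposition}\label{twist}
If $\varepsilon_k$ is small, \eqref{rank} implies that $d\chi$ is twisted at every point. The same is true for the tensors in Theorem \ref{thm2}.
\end{proposition}
\begin{proof}
Suppose that $|Z|=1$ and $\|Z\|_{\op}+|\tr Z|\leq\varepsilon\leq1$. Expand the Kronecker symbol in $\ell_j$ over permutations. Each term is a product of traces of matrix products of some of the $A_i$, times a contraction of $Z\otimes Z$ with three matrices $M_1,M_2,M_3$. Each $M_l$ is a possibly empty matrix product of the remaining $A_i$. The terms in which all three products are empty add up to $\ell_0\ts_j$, where $\ell_0=1/2-|\tr Z|^2$. In every other term the contraction is, up to sign,
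\[
\langle(M_1\otimes M_2\otimes M_3)Z,Z\rangle\quad\text{or}\quad M_1Z(M_2)\cdot Z(M_3),\qquad Z(M)_a:=Z_{abc}M_{bc}.
\]
Applying a matrix $M$ in one index of $Z$ gives a tensor of norm at most $\varepsilon|M|$. Also $|Z(M)|\leq\varepsilon|M|$ and $|Z(I)|\leq\varepsilon$. Hence
\[
|\ell_j(Q)-\tfrac12\ts_j(Q)|\leq C(j)\,\varepsilon\|Q\| .
\]
If $\varepsilon\leq\varepsilon_k$ and $j<k$, Lemma \ref{prod} gives $\ell_j\geq\ts_j/4$ on products of matrices in $\Gamma_k$. This yields (T2). It also yields (T1), because $\ell_{k-1}(Q)$ is a linear function of $ZQ$ once the second copy of $Z$ is fixed.

Now let $k=3$. Condition (T1) holds with equality if $\ts_2$ vanishes on every symmetric $Q=(Q_{I,J})\in\Lambda^{2,2}$ with $ZQ=0$. Consider
\[
Z=d\sum_{\alpha=1}^rx_{2\alpha-1}\,e_{2\alpha}\otimes e_{2\alpha}=\sum_{\alpha=1}^r(e_{2\alpha-1}\wedge e_{2\alpha})\otimes e_{2\alpha},\qquad r\geq3,
\]
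and call the $r$ pairs $I_\alpha=\{2\alpha-1,2\alpha\}$ blocks. Let $ZQ=0$, and suppose that a block $I_\beta$ is disjoint from $I\cup J$. Consider the component of $ZQ$ with index sets $I_\beta\cup I$ and $\{2\beta\}\cup J$. If $I$ is not a block, it gives $Q_{I,J}=0$. If $I$ is a block, it gives either $Q_{I,J}=0$ or $Q_{I,J}=\pm Q_{\{2\beta,j\},I_\beta}$ for some $j\in J$. The latter entry vanishes by the first case, since its indices meet at most two blocks. Thus all diagonal entries of $Q$ vanish when $r=3$, which covers Theorem \ref{thm2}(i). When $r=5$ we get $Q=0$.

Let $\mathcal Z_n$ be the space of tensors $d\chi$ with $\chi$ linear on $\R^n$. Call $Z\in\mathcal Z_n$ injective if $Q\mapsto ZQ$ is injective on symmetric $Q\in\Lambda^{2,2}$. We have shown that the noninjective tensors form a proper algebraic subset of $\mathcal Z_{10}$. If the restriction of $Z\in\mathcal Z_n$ to one $10$-plane is injective, then so is its restriction to each plane in a dense set of $10$-planes, and hence $Z$ is injective.

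For $n>400$ choose a prime $q$ with $n/20<q\leq n/10$. The graphs of affine maps $\{1,\dots,10\}\to\mathbb F_q$ give $q^2>n$ coordinate $10$-planes, any two of which share at most one axis. The restrictions of $Z$ to these planes can be prescribed independently. So the tensors that are not twisted lie in an algebraic subset $\mathcal Y\subset\mathcal Z_n$ of codimension greater than $n$. The set $\{Z-d\chi_0(x):Z\in\mathcal Y,\ x\in\Omega\}$ is then null, which covers (ii). On a closed ball the same argument gives density, and openness follows from compactness.
\end{proof}

\subsection{Two integral inequalities}

An \emph{average} of $W$ is a matrix field $A(x)=\int W(x+y)\,d\pi(y)$ on $B_R$, where $\pi$ is a probability measure on $B_{R/2}$.

\begin{lemma}\label{int}
Suppose that $d\chi(0)$ is twisted. For small $R$ there is $C$ such that the following holds whenever $\widetilde\chi$ is smooth and sufficiently close to $\chi$ in $C^2(\overline B_{2R})$. Let $v$ be smooth on $B_{2R}$, with $W=D^2v+\widetilde\chi\in\Gamma_k$ and $G(W)=1$, and put $dm=\sigma_{k-1}(W)\,dx$. Then for every average $A$ of $W$ and every $0\leq\psi\in C^2_c(B_R)$,
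\begin{align}
\int\psi\,dm&\leq C\int|A|_F|\nabla\psi|_F\,dm,\label{sub}\\
\int L\psi\,dm&\leq C\int|\nabla\psi|_F\,dm.\label{adj}
\end{align}
\end{lemma}
\begin{proof}
We may assume that all values of $Z=d\widetilde\chi$ are twisted with the same $\omega$. In an eigenbasis of $W$, let $I$ be a set of $k-1$ indices and let $a\neq c$ lie outside $I$. Lemma \ref{eig} gives
\[
\prod_{i\in I}|\lambda_i|\leq C\frac{m_1\cdots m_{k+1}}{m_am_c}\leq C\sigma_{k-1}\sqrt{F_{aa}F_{cc}} .
\]
Consequently, for every symmetric $A$,
\begin{equation}\label{flux}
|d\psi\,AW^{k-1}|\leq C\sigma_{k-1}|A|_F|\nabla\psi|_F .
\end{equation}
An average $A$ lies in $\Gamma_k$, and $dA$ is the corresponding average of $Z$. Since
\[
d(AW^{k-1})=dA\,W^{k-1}+(k-1)ZAW^{k-2},
\]
condition (T1) gives $\langle\omega,d(AW^{k-1})\rangle\geq\sigma_{k-1}$. Integration by parts and \eqref{flux} prove \eqref{sub}. The same argument with $A=I$ gives
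\[
\int\psi\,\sigma_{k-2}\,dx\leq C\int|\nabla\psi|_F\,dm .
\]
Finally, write $T=D\sigma_k(W)=p\sigma_{k-1}F$ with the Kronecker symbol and differentiate twice. By antisymmetry each derivative of $W$ is replaced by $Z/2$, and
\[
\partial_i\partial_jT^{ij}=-\ell_{k-3}(W^{k-3})+O(|\nabla Z|\,|W^{k-2}|)\leq C\sigma_{k-2}.
\]
Here we used (T2) for $k\geq4$, and $\sigma_1\geq1$ for $k=3$. Multiplying by $\psi$ and integrating proves \eqref{adj}.
\end{proof}

\section{Strict separation}

\begin{proposition}\label{sep}
Suppose that $d\chi(0)$ is twisted. Let $u_j$ be admissible and uniformly Lipschitz in a fixed neighborhood of the origin, with $\sigma_k(W[u_j])\geq f_0>0$ and $u_j\to u$ uniformly. Then there are a ball $B$ centered at the origin and an admissible $w\in C^\infty(\overline B)$ such that $w(0)>u(0)$ and $w<u$ on $\partial B$.
\end{proposition}

Multiplying $u_j$ and $\chi$ by a constant, we assume $G(W[u_j])\geq2$. Fix a small $R$ as in Lemma \ref{int}. Let $v_j$ solve $G(W[v_j])=1$ in $B=B_{4R}$, with smooth boundary values that lie above $u_j$ and converge uniformly to $u$. Then $v_j\geq u_j$ and $\Delta v_j\geq-C$. By Lemma \ref{grad}, the $v_j$ are uniformly Lipschitz on $B_{3R}$. If $\limsup(v_j-u_j)(0)>0$, then $w=v_j-c$ works for a small $c>0$ and a suitable $j$. We therefore assume that
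\begin{equation}\label{contact}
(v_j-u_j)(0)\to0,
\end{equation}
and derive a contradiction.

In the next two subsections, $v$ is any smooth admissible solution of $G(D^2v+\widetilde\chi)=1$ in $B_{2R}$ with $\|\widetilde\chi\|_{C^2}\leq K$ and $|\nabla v|\leq K$ on $B_{3R/2}$. Constants depend on $n,k,K,R$. Let $d\xi$ be the normalized measure on the unit sphere. For $x\in\overline B_R$ and $t\leq R/4$, set
\[
H_t(x):=t\,(W*\rho_t)(x)\in\Gamma_k,\qquad S(t):=\int v(x+t\xi)\,d\xi .
\]
Integration by parts gives, with a fixed weight $\rho_*\geq0$ of positive integral,
\begin{equation}\label{mass}
\int_{B_t(x)}\tr W\leq Ct^{n-1},\qquad\tr H_t(x)=\int_{1/2}^1\rho_*(s)S'(st)\,ds+O(t).
\end{equation}

\subsection{Almost convexity at small scales}

If $W$ has approximate rank less than $k$ at one scale, then $v$ is almost convex at all smaller scales.

\begin{lemma}\label{conv}
For each $\eta>0$ there is $\eta_0>0$ such that, if $T\leq\eta_0$ and $\lambda_k(H_{8T}(x))\leq\eta_0$, then
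\[
\int_t^{2t}\!\!\int\mu(W(x+s\xi))\,d\xi\,ds\leq\eta,\qquad S'(t')\leq S'(t)+\eta\qquad\text{for }0<t'\leq t\leq T .
\]
\end{lemma}
\begin{proof}
Take a sequence of counterexamples with $\eta_0\to0$. We omit the index and pass to subsequences freely. Put $v^t(y)=(v(x+ty)-v(x))/t$ and $W^t(y)=tW(x+ty)$. Then $W^t-D^2v^t\to0$ in $C^1$, and \eqref{dg} applies to $v^t$ and $v^T$.

Let $P'$ project onto eigenvectors for the $p$ lowest eigenvalues of $H_{8T}(x)$, and let $P'\to P$. Then $P':W^T\geq0$ and $\int_{B_7}P':W^T\to0$. By \eqref{cs2} with $F=P'/p$, for which $\kappa=0$, we get $\int_{B_7}|P'W^T|\to0$. Thus the limit of $v^T$ has constant derivatives along the range of $P$. By \eqref{dg}, $P\nabla v^T$ converges uniformly to a constant on $B_6$. The same is then true of $P\nabla v^t$. Integrating by parts, we obtain $\int_{B_5}P:W^t\to0$, and \eqref{cs2} gives $\int_{B_5}\mu(W^t)\to0$. So the first inequality eventually holds, and $v^t$ converges on $B_5$ to a convex function.

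Let $t'/t\to s$. If $s<1$, convexity and \eqref{dg} give
\[
\limsup\partial_\xi v^t(t'\xi/t)\leq\liminf\partial_\xi v^t(\xi)\quad\text{for every unit }\xi .
\]
By Fatou's lemma, $\limsup(S'(t')-S'(t))\leq0$. If $s=1$, the same conclusion follows from $(r^{n-1}S'(r))'\geq-Cr^{n-1}$. This is a contradiction.
\end{proof}

\subsection{Green averages}

Fix a probability measure on $B_R$, called the initial measure. For smooth $V$, solve $Lh=-V$ in $B_R$ with $h=0$ on $\partial B_R$, and let $\E[V]$ be the mean of $h$ with respect to the initial measure. By the maximum principle, $\E$ extends to a positive measure on $\overline B_R$ of mass at most $R^2/2$, and
\begin{equation}\label{green}
|\E[L\psi]|\leq2\sup_{B_R}|\psi|\quad\text{for smooth }\psi .
\end{equation}

\begin{lemma}\label{avg}
Suppose that $\E[F:W]\leq K\tau$. Let $\tau^{1/(4k)}\leq t\leq R/4$ and $|y|\leq t$, and put $d_y=v(\cdot+y)-v$. Then
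\begin{equation}\label{e1}
\E[F:W(\cdot+y)]\leq Ct,\qquad\E\big[|\nabla d_y|_F^2\big]\leq Ct^2,\qquad\E[\kappa^2]\leq C\tau^{1/(k-1)}.
\end{equation}
There is a continuous $g_t\geq0$ with $\E[g_t]\leq C$ and
\begin{equation}\label{e2}
t^{-2}|H_t|_F^2+|\nabla H_t|_F^2\leq(\tr H_t+t)g_t ,
\end{equation}
where $|\nabla H|_F^2:=\sum_{b,c}|\nabla H_{bc}|_F^2$. In particular, $\E[|\nabla H_t|_F^2]\leq C$ and $\E[\lambda_k(H_t)^2]\leq Ct^2$.
\end{lemma}
\begin{proof}
We have $Ld_y=F:W(\cdot+y)-F:W+O(t)$, where both pairings are nonnegative. Applying \eqref{green} to $d_y$ gives the first bound and $\E[|Ld_y|]\leq Ct$. Applying it to $d_y^2$ then gives the second bound. Since $L|\nabla v|^2=2|D^2v|_F^2+O(1)$, we also have $\E[|W|_F^2]\leq C$. Now
\[
\kappa^2\leq\kappa\leq|W|_F/\lambda_1,\qquad F:W=k/(p\sigma_{k-1})\geq c\lambda_1^{1-k}.
\]
H\"older's inequality gives the third bound.

Since $\partial_aW_{bc}=\partial_bW_{ac}+O(1)$, the left-hand side of \eqref{e2} is at most
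\[
C\Big(t+\int(\rho+|\nabla\rho|)(y)\,|W(x+ty)|_{F(x)}\,dy\Big)^2 .
\]
By \eqref{cs2}, \eqref{mass} and $|\nabla\rho|^2\leq C\rho$, we may take
\[
g_t=C\Big(t^{-1}\int_{B_1}F:W(\cdot+ty)\,dy+\kappa^2t^{-3}+t\Big).
\]
Finally, $F\geq c$ on a $p$-dimensional invariant subspace by Lemma \ref{eig}, so $\lambda_k(H_t)\leq C|H_t|_F$.
\end{proof}

\subsection{The comparison solution}

For a large integer $N$, set
\[
t_0=e^{-N},\quad t_1=e^{-2N},\quad t_2=e^{-3N},\quad\tau=t_2^{4k},\qquad\Theta:=\tr H_{4t_0}-\tr H_{t_1}.
\]
The function $\Theta$ measures the change of the radial slope of $v$ between the scales $t_1$ and $t_0$. We need it to be small for an initial measure spread over a ball whose radius is a fixed power of $t_0$.

\begin{lemma}\label{choice}
Assume \eqref{contact}. For each large $N$ there is a pair $(v,\widetilde\chi)$ as above, with $K$ independent of $N$, such that $\widetilde\chi\to\chi$ in $C^2(\overline B_{2R})$ as $N\to\infty$ and, for the uniform initial measure on $B_{\tau^2}$,
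\[
\E[F:W]\leq K\tau,\qquad\E[\Theta^2]\to0 .
\]
\end{lemma}
\begin{proof}
Let $L_j=F_j:D^2$ be the operator of $v_j$, and let $\E_j$ be its Green average on $B_{2R}$ with initial measure $\delta_0$. Concavity gives $L_j(v_j-u_j)\leq-F_j:W[v_j]$. Hence $\E_j[F_j:W[v_j]]\leq(v_j-u_j)(0)\to0$. Pass to a subsequence so that $v_j\to v_\infty$ uniformly on $B_{3R}$ and $\E_j\to\E_\infty$ weakly. Define $H_t^\infty$ and $\Theta_\infty$ from $v_\infty$ and $\chi$ by convolution.

We use Lemmas \ref{conv} and \ref{avg} for $v_j$, with $2R$ in place of $R$, and let $j\to\infty$. The second lemma gives $\E_\infty[\lambda_k(H_t^\infty)^2]\leq Ct^2$. So $\liminf_{t\to0}\lambda_k(H_t^\infty(x))=0$ for $\E_\infty$-a.e.\ $x$. At such a point, the first lemma and \eqref{mass} show that for each $\eta>0$ we have $\tr H_{t'}^\infty\leq\tr H_t^\infty+C\eta$ whenever $t'\leq t$ and $t$ is small. Thus $\tr H_t^\infty(x)$ converges as $t\to0$. By bounded convergence, $\E_\infty[\Theta_\infty^2]\to0$ as $N\to\infty$.

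For each $N$ fix $j$ so large that
\[
\E_j[\Theta_\infty^2]\leq\E_\infty[\Theta_\infty^2]+1/N,\qquad\|v_j-v_\infty\|_{L^\infty(B_{3R})}+(v_j-u_j)(0)\leq\tau .
\]
Put $\widetilde\chi=\chi+\tau\Theta_\infty^2I$. It is smooth, and $\|\widetilde\chi-\chi\|_{C^2}\leq C\tau t_1^{-2}$. Let $v$ solve $G(D^2v+\widetilde\chi)=1$ in $B_{2R}$ with $v=v_j$ on the boundary. Concavity gives
\[
L_j(v-v_j)\geq-\tau\Theta_\infty^2\geq L(v-v_j),\qquad L(v-u_j)\leq-F:W .
\]
Therefore $0\leq v-v_j\leq C\tau$ and $(v-v_j)(0)\leq\tau\E_j[\Theta_\infty^2]=o(\tau)$. Lemma \ref{grad} bounds $\nabla v$ on $B_{3R/2}$. On $B_{\tau^2}$ we thus have $v-v_j=o(\tau)$ and $v-u_j\leq C\tau$. Comparison with these two nonnegative supersolutions of $L$ gives $\E[\Theta_\infty^2]\to0$ and $\E[F:W]\leq C\tau$. Finally, $|\Theta-\Theta_\infty|\leq C\tau/t_1$ on $B_R$.
\end{proof}

\subsection{Averaging over many scales}

From now on $v$ and $\E$ are given by Lemma \ref{choice}. Constants $C$ are independent of $N$ and of the small parameters $\delta,\eta$.

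\begin{lemma}\label{gain}
Let $0<\delta<1$. For all large $N$ there are smooth functions $\zeta_0,\dots,\zeta_n:\overline B_R\to[0,1]$ and averages $A_0,\dots,A_n$ of $W$ such that $\E[V]\leq C\delta$, where
\[
V:=\Big(1-\sum_i\zeta_i^2\Big)_++\sum_i\big(N\zeta_i^2|A_i|_F^2+\zeta_i|A_i|_F|\nabla\zeta_i|_F\big).
\]
\end{lemma}
\begin{proof}
Write $H=H_{t_2}$, $g=g_{t_2}$ and $b=\tr H\geq|H|$. For a small $c_\delta>0$ and $s=c_\delta/N$, there is a cutoff $\vartheta$ with $\vartheta=1$ on $(0,2s]$, $\vartheta=0$ on $[\delta/N,\infty)$ and $|r\vartheta'(r)|\leq\delta$. Put $\zeta_0=\vartheta(b)$ and $A_0=H/t_2$. For large $N$ we have $t_2\leq s$. By \eqref{e2}, the terms with $i=0$ are at most $C\delta g$.

\emph{The remaining cutoffs.} Let $0<\eta<1$, and take $\eta_0$ from Lemma \ref{conv}. For $1\leq i\leq n$, let $\zeta_i$ be a product of smooth cutoffs in the variables $b/s$, $H_{ii}/b$, $H_{32t_0}$ and $\Theta$, such that
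\begin{align}
\zeta_i&=1\quad\text{where}\quad b\geq2s,\quad H_{ii}\geq b/n,\quad\lambda_k(H_{32t_0})\leq\eta_0/2,\quad\Theta\leq\eta/2,\notag\\
\zeta_i&=0\quad\text{unless}\quad b\geq s,\quad H_{ii}\geq b/(2n),\quad\lambda_k(H_{32t_0})\leq\eta_0,\quad\Theta\leq\eta.\label{supp}
\end{align}
For fixed $\delta,\eta$, Lemmas \ref{avg} and \ref{choice} show that $\E[(1-\sum\zeta_i^2)_+]\to0$ as $N\to\infty$. The first two cutoffs contribute at most $C|\nabla H|_F^2/b^2\leq Cg/s$ to $|\nabla\zeta_i|_F^2$. The other two have Green energy bounded in terms of $\eta$. Hence, for large $N$,
\begin{equation}\label{cut}
\E\big[|\nabla\zeta_i|_F^2\big]\leq CN/c_\delta .
\end{equation}

\emph{The remaining averages.} Fix $i\geq1$. Let $\beta$ be a smooth probability density on the sphere, supported in the cap $U=\{|\xi-e_i|\leq1/(4n)\}$, and put
\[
A_i(x):=\frac1N\int_{t_1}^{t_0}\!\!\int\beta(\xi)W(x+t\xi)\,d\xi\,\frac{dt}t .
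\]
We express $A_i$ through radial derivatives. Let $\nabla^S$ be the spherical gradient and $\beta_c=(n-1)\xi_c\beta-\nabla_c^S\beta$. For smooth $\psi$, integration by parts on the sphere and then in $t$ gives
\[
\int_{t_1}^{t_0}\!\!\int\beta\,(\partial_c\psi)(t\xi)\,d\xi\frac{dt}t
=\int_{t_1}^{t_0}\!\!\int(\beta_c+\xi_c\beta)\,\partial_t[\psi(t\xi)]\,d\xi\frac{dt}t
-\Big[\int\beta_c\frac{\psi(t\xi)}t\,d\xi\Big]_{t_1}^{t_0}.
\]
Apply this to $\psi(y)=\nabla v(x+y)-\nabla v(x)+\widetilde\chi(x)y$, whose differential is $W(x+y)+O(|y|)$. With $F=F(x)$ we obtain
\begin{equation}\label{rad}
N|A_i|_F\leq CI+J,\qquad I:=\int_{t_1}^{t_0}\!\!\int_U|W(x+t\xi)\xi|_F\,d\xi\,\frac{dt}t .
\end{equation}
The boundary terms and errors are collected in $J$, and $\E[J^2]\leq C$ by the second bound in \eqref{e1}.

\emph{A pointwise bound for $I$.} Fix $x$ satisfying the conditions in \eqref{supp}. The unit vector $\nu=He_i/|He_i|$ satisfies $\nu\cdot\xi\geq1/(4n)$ on $U$ and $|\nu|_F\leq C|H|_F/s$. Set
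\[
a(t):=\int a(W(x+t\xi),\xi)\,d\xi,\quad\mu(t):=\int\mu(W(x+t\xi))\,d\xi,\quad
M:=\int_{t_1}^{t_0}\!\!\int F:W(x+t\xi)\,d\xi\,\frac{dt}{t^2}.
\]
Then $a(t)=S''(t)+2\mu(t)+O(1)$, and $0<M\leq Ct_1^{-2}$ by \eqref{mass}.

Apply Lemma \ref{conv} with $T=4t_0$. For $t\in[t_1,2t_0]$, the value $S'(t)$ lies, up to an error $\eta$, above the values of $S'$ on $[t_1/2,t_1]$ and below those on $[2t_0,4t_0]$. Since $\Theta\leq\eta$, \eqref{mass} shows that $S'$ has oscillation at most $C\eta$ on $[t_1,2t_0]$. Hence, for $t_1\leq t\leq t_0$,
\begin{equation}\label{tv}
\int_t^{2t}a\leq C\eta,\qquad
\int_{t_1}^ta\leq C\eta+2\int_{t_1}^t\mu\leq C\big(\eta+t\sqrt M+\kappa N\big).
\end{equation}
The last inequality follows from \eqref{cs2}, \eqref{mass} and the Cauchy-Schwarz inequality.

Let $t_*$ be the point of $[t_1,t_0]$ nearest to $\eta^{1/3}M^{-1/2}$. Write $I=I_1+I_2$, where $I_1$ is the integral over $[t_1,t_*]$. If $t_*>t_1$, then $t_*\sqrt M\leq\eta^{1/3}$, and \eqref{cs1} and \eqref{tv} give
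\[
I_1^2\leq CM\int_{t_1}^{t_*}a+C|\nu|_F^2t_1^{-2}\leq C(\eta^{1/3}+\kappa N)M+C|\nu|_F^2t_1^{-2}.
\]
If $t_*<t_0$, then $t_*\sqrt M\geq\eta^{1/3}$. For $A\in\Gamma_k$, positivity of $A+\mu(A)I$ gives $|A\xi|^2\leq Ca(A,\xi)\tr A$. Using \eqref{mass} and the first bound in \eqref{tv} on dyadic intervals, we obtain
\[
I_2^2\leq C\eta/t_*^2\leq C\eta^{1/3}M .
\]
Altogether,
\[
\zeta_i^2I^2\leq C\eta^{1/3}M+C\kappa Nt_1^{-2}+C|H|_F^2s^{-2}t_1^{-2}.
\]

By Lemma \ref{avg}, $\E[M]\leq CN$, $\E[\kappa]\leq Ct_2^2$ and $\E[|H|_F^2]\leq Ct_2^2$. Since $t_2/t_1=e^{-N}$, \eqref{rad} yields
\[
\E\big[N\zeta_i^2|A_i|_F^2\big]\leq C\eta^{1/3}
\]
for large $N$. With \eqref{cut}, this gives $\E[\zeta_i|A_i|_F|\nabla\zeta_i|_F]\leq C\eta^{1/6}c_\delta^{-1/2}$. Choose $\eta$ small in terms of $\delta$, and then $N$ large.
\end{proof}

\subsection{The test function}

It remains to pass from $\E$ to the measure $m$ of Lemma \ref{int}. The construction is in the spirit of the principal eigenvalue bound of Donsker-Varadhan \cite{DV}.

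\begin{proof}[Proof of Proposition \ref{sep}]
Assume \eqref{contact}, and take $V$ from Lemma \ref{gain}. Choose a smooth $V'\geq V/(C\delta)$ with $\E[V']\leq1$. Solve $Lh=-V'$ in $B_R$ with zero boundary values, and put
\[
z:=(5-h-6|x|^2/R^2)_+ .
\]
Then $z\leq5$, and $z$ has compact support in $B_R$. Since $h\geq0$ has mean at most one on $B_{\tau^2}$, we have $z\geq2$ on at least half of that ball. As $\sigma_{k-1}(W)\geq1$, there is an integer $3\leq q\leq CN$ such that $\phi:=z^q$ satisfies $\int\phi^2dm\geq1$.

The function $\bar v=v+K|x|^2/2$ has $D^2\bar v\geq W$. The local mass bound of Trudinger-Wang \cite{TW} gives $m(B_R)\leq\int_{B_R}\sigma_{k-1}(D^2\bar v)\leq C(\operatorname{osc}_{B_{3R/2}}\bar v)^{k-1}\leq C$. Hence $\int z^{2q-1}dm\leq C\int\phi^2dm$. On $\{z>0\}$,
\[
L\phi^2=2qz^{2q-1}(V'-12/R^2)+(4-2/q)|\nabla\phi|_F^2 .
\]
Apply \eqref{adj} to $\phi^2$ and absorb the gradient term on the right. This gives
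\[
q\int V'\phi^2dm+\int|\nabla\phi|_F^2dm\leq Cq\int\phi^2dm .
\]
After multiplying $\phi$ by a constant, we have
\[
\int\phi^2dm=1,\qquad\int|\nabla\phi|_F^2dm\leq CN,\qquad\int V\phi^2dm\leq C\delta .
\]
Now apply \eqref{sub} with $\psi=\phi^2\zeta_i^2$ and $A=A_i$, and sum over $i$:
\begin{align*}
1-C\delta\leq\sum_i\int\phi^2\zeta_i^2dm
&\leq C\sum_i\int\big(\phi\zeta_i|A_i|_F|\nabla\phi|_F+\phi^2\zeta_i|A_i|_F|\nabla\zeta_i|_F\big)dm\\
&\leq C\sqrt{\delta/N}\,\sqrt N+C\delta .
\end{align*}
This is false for small $\delta$.
\end{proof}

\section{Interior regularity}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
By Proposition \ref{twist}, it suffices to prove \eqref{est} when $d\chi$ is twisted at every point. If it failed, there would be solutions $u_j$ with common bounds for the stated data, and points $x_j\to x_0\in\overline B_r$, such that $|D^2u_j(x_j)|\to\infty$. By Lemma \ref{grad}, the $u_j$ are uniformly Lipschitz near $x_0$, so a subsequence converges uniformly there. Take the ball $B$ and the function $w$ given by Proposition \ref{sep} at $x_0$. For large $j$ we have $w<u_j$ on $\partial B$ and $(w-u_j)(x_j)\geq c>0$. Lemma \ref{pog} then bounds $|D^2u_j(x_j)|$, a contradiction.
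\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B=B_R(x_0)\Subset\Omega$ and $\psi=f^{1/k}$. Solve $G(W[u_j])=\psi_j$ in $B$, where the $\psi_j$ are smooth, bounded in $C^2$ and converge uniformly to $\psi$, and the smooth boundary values converge uniformly to $u$. Choose $\delta_j\to0$ with $\delta_j>\|\psi_j-\psi\|_{L^\infty}$, and put $q=(|x-x_0|^2-R^2)/2$. Since $G(A+\delta_jI)\geq G(A)+\delta_j$ on $\overline\Gamma_k$, the function $u-u_j-\delta_jq$ has no interior minimum and $u-u_j+\delta_jq$ has no interior maximum. Hence $u_j\to u$ uniformly.

By \eqref{est}, on each smaller ball the matrices $W[u_j]$ stay in a compact subset of $\Gamma_k$. The Evans-Krylov and Schauder estimates (see Gilbarg-Trudinger \cite{GT}) give uniform interior $C^{3,\alpha}$ bounds, which pass to $u$. If $f$ is smooth, repeated differentiation gives $u\in C^\infty(\Omega)$.
\end{proof}

\end{document}
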